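# The XOR swap and Jones's question on $S_2\times S_3\subset S_5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren proved that the planar algebra of the subgroup subfactor $S_2\times S_3\subset S_5$ is generated by its 2-boxes, answering a question of Jones. We give a short elementary proof. A tetrahedron of 2-boxes computes the symmetric difference (XOR) of two 2-element sets, and three XOR gates make two wires cross in the plane. The same argument covers $S_2\times S_{m-2}\subset S_m$ for every $m\ge5$. We also give a short proof of Ren's universal skein theory for group actions.

## 1. Statement and background

Let $G$ be a group of permutations of a finite set $X$, and let $V$ be the complex vector space with basis $X$. A *tensor of rank $n$* is a function $X^n\to\mathbb C$. Write $P_n^G$ for the space of $G$-invariant tensors of rank $n$. Elements of $P_2^G$ are called *2-boxes*. The bracket $[\,\cdot\,]$ is $1$ if its content is true and $0$ otherwise.

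A *network* is a graph drawn in a disc, with free ends on the boundary and nodes labelled by tensors. Its value is the tensor obtained by multiplying the labels and summing over the indices on internal edges. A set of tensors *generates* the linear span of the values of the **planar** networks labelled from that set.

Dividing the ends into inputs on one side and outputs on the other turns a tensor into an operator $V^{\otimes p}\to V^{\otimes q}$. Generated operators are closed under composition and tensor product.

Two tensors are invariant for every $G$.

- The *GHZ tensor* is $Y(x,y,z)=[x=y=z]$. As an operator it is the copy map $\Delta x=x\otimes x$. Copies of $Y$ give equality nodes of every valence, so a variable may be used any number of times.
- The *crossing* is the operator $R(x\otimes y)=y\otimes x$.

**Theorem 1.** *Let $m\ge5$, let $X$ be the set of 2-element subsets of $\{1,\dots,m\}$, and let $G=S_m$. Then $Y$ and the 2-boxes generate $P_n^G$ for every $n$.*

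For $X=G/H$, the planar algebra of the subfactor $\mathcal R\rtimes H\subset\mathcal R\rtimes G$ is the $G$-invariant part of the spin planar algebra on $X$, with $n$-box space $P_n^G$ [J, G]. Thickening wires into shaded bands turns a planar network into a planar tangle with the same value, up to a nonzero scalar. The node $Y$ becomes a Temperley–Lieb diagram. Boxes of the opposite shading are obtained by one-click rotation.

So Theorem 1 says that **the planar algebra of $S_2\times S_{m-2}\subset S_m$ is generated by its 2-boxes**. This is the translation used in [R1]. The case $m=5$, where $X$ is the vertex set of the Petersen graph, is Jones's original question.

### Previous proofs

Jones (unpublished) and Curtin [C] observed that it suffices to generate $R$. I know of the following proofs.

1. **Ren [R1], for $m=5$.** He splits $R$ into three pieces, according to whether the two sets are equal, are disjoint, or meet in one point. The second piece is extracted from a square network. The third is a network built using the second, and is identified by solving thirteen adjacency conditions on six variables in the Petersen graph. The generators of his universal skein theory then finish the proof.

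2. **Ren [R2], for all $m\ge5$.** This uses recursively defined networks whose size grows with $m$, with separate arguments for odd and even $m$.

3. **Schmidt [S1] for $m=5$, and [S2] for all $m\ge5$.** He proves that the quantum automorphism group of the graph is classical. For $m=5$ he first shows that the generating projections commute for adjacent pairs of vertices, and then treats non-adjacent pairs by a four-step computation. Deducing Theorem 1 requires, in addition, Woronowicz's Tannaka–Krein duality in the planar form of [B].

### What is new

The theorem is known. What is new is the construction of $R$ in Steps 1–3 below. It rests on one observation: the 2-boxes generate the partially defined operation XOR on $X$. Once that is available, $R$ is given by two operator identities, each checked by following a basis vector. The identities are the same for all $m$, and no quantum groups or duality theorems are needed.

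The three-XOR crossover is a classical device in planar circuits; see [M]. A related principle is that finite quantum groups have only classical symmetries [KSW], which has a graphical proof in [BGHP]. Our $X$ is not closed under XOR, and Step 3 deals with this. The splitting of $R$ into three pieces is Ren's, and Step 4 is a compressed form of the reduction of Jones, Curtin and Ren. None of these results is assumed.

## 2. Proof of Theorem 1

Let $Q$ be the family generated by $Y$ and the 2-boxes. All its members are invariant, so we must show that it contains every invariant tensor.

View the elements of $X$ as edges of the complete graph on $m$ points, and write $x+y$ for symmetric difference. The three 2-boxes
$$I(x,y)=[x=y],\qquad A(x,y)=[x\cap y=\varnothing],\qquad B(x,y)=[\,|x\cap y|=1\,]$$
add up to the constant $1$. For a 2-box $h$, put
$$D_h(x\otimes y)=h(x,y)\,x\otimes y,\qquad R_h(x\otimes y)=h(x,y)\,y\otimes x .$$
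Then $R=R_I+R_B+R_A$. Each $D_h$ lies in $Q$, since it consists of two parallel wires joined by a rung labelled $h$. In particular $R_I=D_I\in Q$.

### Step 1. A tetrahedron computes XOR

Let $T(x,y,z)=[x+y=z]$, which is $1$ exactly when the edges $x,y,z$ form a triangle. Then
$$(m-4)\,T(x,y,z)=B(x,y)B(y,z)B(z,x)\left(\sum_{w\in X}A(x,w)A(y,w)A(z,w)-\binom{m-4}{2}\right).\tag{1}$$
Indeed, three distinct edges that meet pairwise form either a triangle or a star. A triangle covers three points and a star covers four. The sum over $w$ is accordingly $\binom{m-3}{2}$ or $\binom{m-4}{2}$, and these numbers differ by $m-4$.

The right side of (1) is a combination of two planar networks. One is a triangle $xyz$ with a central vertex $w$ joined to its corners, and the other is the bare triangle. Hence $T\in Q$. For $m=5$ the second term vanishes, and $T$ is exactly the tetrahedron.

Reading $T$ as an operator in two ways, we get the following members of $Q$:
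$$M(x\otimes y)=\begin{cases}x+y&\text{if }B(x,y)=1,\\0&\text{otherwise,}\end{cases}
\qquad\qquad M^*y=\sum_{\substack{u,v\in X\\u+v=y}}u\otimes v .$$
Here $x+y$ denotes a single basis vector, the third side of the triangle.

### Step 2. Three XORs swap two edges that meet

Let $L=(1\otimes M)(\Delta\otimes1)$ and $L'=(M\otimes1)(1\otimes\Delta)$. If $B(x,y)=0$, then $L$ kills $x\otimes y$. Otherwise $x$, $y$ and $x+y$ are the sides of a triangle, each is the sum of the other two, and
$$x\otimes y\ \overset{L}{\longmapsto}\ x\otimes(x+y)\ \overset{L'}{\longmapsto}\ y\otimes(x+y)\ \overset{L}{\longmapsto}\ y\otimes x .$$
Therefore
$$R_B=LL'L\in Q.\tag{2}$$
With ● for $Y$ and ⊕ for $T$, this is the planar ladder

```
 x ───●─────⊕─────●─── y
      │     │     │
 y ───⊕─────●─────⊕─── x
```

### Step 3. To cross a disjoint edge, split it first

Let $x$ be disjoint from $y=\{i,j\}$. We split $y$ as $u+v$, move $x$ past $u$ and $v$ by Step 2, and add $u$ and $v$ together again:
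$$x\otimes y\ \longmapsto\ \sum x\otimes u\otimes v\ \longmapsto\ \sum B(x,u)B(x,v)\,u\otimes v\otimes x\ \longmapsto\ 4\,y\otimes x .$$
To see the factor $4$, note that $u$ and $v$ are $\{i,k\}$ and $\{j,k\}$, in either order, for some $k\notin y$. A term survives exactly when $k$ is one of the two points of $x$. Thus
$$R_A=\tfrac14\,(M\otimes1)(1\otimes R_B)(R_B\otimes1)(1\otimes M^*)\,D_A\in Q.\tag{3}$$

So $R\in Q$. By putting $R$ at each crossing of wires, we see that $Q$ contains every network made from $Y$ and 2-boxes, whether planar or not.

### Step 4. Orbit sums are networks

Regard a tuple $z=(z_v)_{v\in X}$ of elements of $X$ as a map $X\to X$. Ren's *molecule* is the tensor $S(z)=[z\in G]$, of rank $|X|$. For any permutation group $G$, the space $P_n^G$ is spanned by the orbit sums
$$O_a(x_1,\dots,x_n)=\sum_{g\in G}\prod_{i=1}^n[x_i=ga_i]=\sum_{z}S(z)\prod_{i=1}^n[x_i=z_{a_i}],\qquad a\in X^n.\tag{4}$$
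The last expression is a network in $S$ and $Y$. In our case $S$ is itself a network in $Y$ and 2-boxes:
$$S(z)=\prod_{A(u,v)=1}A(z_u,z_v)\prod_{B(u,v)=1}B(z_u,z_v).\tag{5}$$

To check (5), note that the right side is $1$ if $z$ is a permutation of $X$ preserving $A$ and $B$, and is $0$ otherwise. Every element of $S_m$ is such a permutation.

Conversely, a family of pairwise meeting edges has a common point or is a triangle. Since $m-1\ge4$, the only such families of size $m-1$ are the $m$ stars $\{x:i\in x\}$. So $z$ permutes these stars by some $g\in S_m$. The edge $\{i,j\}$ is the unique common member of the stars at $i$ and $j$, so $z$ sends it to $\{gi,gj\}$.

Hence every $O_a$ lies in $Q$, and $Q=P^G$. ∎

**Remark.** Steps 1–3 also reprove Schmidt's theorem that these graphs have no quantum symmetry. Let $u$ be a magic unitary commuting with $A$. It commutes with all 2-boxes, and its tensor powers are intertwined by $Y$, cups and caps. They are therefore intertwined by all of $Q$, and in particular by $R$. This says that $u_{ab}u_{cd}=u_{cd}u_{ab}$. This direction needs no duality theorem.

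## 3. The universal skein theory

The proof above used no skein relations. For completeness we also prove the other main result of [R1], which holds for any permutation group $G$ on a set $X$ of size $d$.

The relations, and the idea of merging molecules, are Ren's. The argument is shortened by using one kind of standard form for all diagrams, open or closed. It also avoids the planarization lemma of Jones that [R1] quotes.

A *diagram* is a formal planar network in $Y$, $R$ and $S$, with $R$ drawn as a crossing. Let $\mu:V\otimes V\to V$ be $Y$ read as a product, and let $\eta$ be $Y$ with two of its legs joined. The relations are as follows.

- **(C)** The three Reidemeister moves hold, a wire may slide across any node, and the legs of $Y$ may be permuted.
- **(F)** A circle equals $d$, the product $\mu$ is associative, and $\mu\Delta=1$.
- **(S1)** Attaching $\eta$ to every leg of $S$ gives $|G|$.
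- **(S2)** Feeding any two legs of $S$ into $\mu$ gives $0$.
- **(S3)** Two molecules merge into one, whose legs are copied and permuted:
$$S(z)\,S(z')=\sum_{g\in G}S(z)\prod_{v\in X}[z'_v=z_{gv}].$$

The symmetry of $Y$ in (C) is implicit in [R1], where diagrams without molecules are treated as cubic graphs. As usual, (C) allows any wire to be rerouted freely, so only the connections in a diagram matter.

For $k\ge1$, let $Y_k$ be the iterated product with $k-1$ inputs and one output. Thus $Y_1=\eta$, and $Y_2$ is a wire.

A *standard form* with $n$ ends consists of one molecule and a partition of its $d$ legs together with the $n$ ends, in which no two legs share a block. Each block of size $k$ is joined up by a copy of $Y_k$. There are finitely many standard forms for each $n$.

**Theorem 2 (Ren).** *The tensors $Y,R,S$ generate $P^G$ and satisfy the relations above. The relations give an algorithm that reduces every diagram to a linear combination of standard forms, and every closed diagram to a scalar.*

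*Proof.* Generation is formula (4). Relations (C) and (F) are immediate from the definitions of $R$ and $Y$. Relation (S1) counts the elements of $G$, and (S2) says that they are injective. Relation (S3) says that, given $z\in G$, we have $z'\in G$ exactly when $z'=zg$ for some $g\in G$, which is then unique.

Applying associativity along the middle edge of $\mu(1\otimes\eta)$ turns it into $\mu\Delta=1$. So the relations make $\mu$ a commutative, associative product with unit $\eta$. This gives the standard "spider" rule:

> A connected network of $Y$'s with $k\ge1$ ends reduces to $Y_k$. With no ends, it reduces to $d$.

To prove the rule for $k\ge1$, choose one end as the output and induct on the number of independent cycles. A tree is a bracketed product of its inputs, so it reduces to $Y_k$.

If there is a cycle, cut one of its edges. By induction the result reduces to $Y_{k+2}$, which we bracket so that the two new inputs are multiplied first. Rejoining them turns their product into the unit $\eta$, leaving $Y_k$. For $k=0$, the same cut gives $Y_2$, so the network reduces to a circle.

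Now take any diagram and proceed as follows.

1. Arrange that every term has exactly one molecule. If there is none, insert one by (S1), dividing by $|G|$. If there are several, merge them by (S3).
2. Apply the spider rule to each component of the network outside the molecule.
3. If a component contains two legs of the molecule, bracket it so that they are multiplied first. If it is a bare wire, first insert a factor $\eta$. The term then vanishes by (S2).

Every remaining term is a multiple of a standard form. With no ends, the only standard form is the diagram in (S1), which equals $|G|$. ∎

Taking $X=G/H$ and using the translation in Section 1 gives the skein theory of every subgroup subfactor planar algebra.
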